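\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Characterizing graphs of maximum Perron weight\\ on an independent set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Perron weight of a set of vertices in a connected graph is the sum of the squares of its entries in the unit principal eigenvector. An independent set has weight at most $1/2$. Gregory conjectured how far below $1/2$ the weight must be in a graph of order $n$ and chromatic number $k$. His conjecture and a proposed correction were both recently disproved. We show that for large $n$ and $3\le k\le (n-20)/3$, every extremal graph is a balanced complete bipartite graph joined to $K_k$ by a path, and we find the minimum distance from $1/2$ asymptotically. For $k\ge (n+4)/3$ we show that this distance has order $(3k-n)/n$.
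\end{abstract}

\section{Introduction}

The principal eigenvector of a connected graph detects whether the graph is bipartite. It is natural to ask how strongly it reacts to a large chromatic number. This problem goes back to Gregory, and here we determine the extremal graphs for it.

Let $G$ be a connected simple graph, and let $x$ be the positive unit eigenvector for the largest eigenvalue of its adjacency matrix. For an independent set $S$, define
\[ \eps(G,S)=\frac12-\sum_{v\in S}x_v^2 . \]
Cioab\u{a} \cite{Cioaba} proved that $\eps(G,S)\ge0$, with equality exactly when $G$ is bipartite and $S$ is one of its two classes. For $3\le k\le n$, let $f(n,k)$ be the minimum of $\eps(G,S)$ over all connected graphs of order $n$ and chromatic number $k$, and all of their independent sets.

Gregory conjectured (see \cite[Conjecture 23]{LiuNingSurvey} and \cite{ChenEtAl}) that the minimum is attained by the join of $K_{k-1}$ and an independent set, that is,
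\[ f(n,k)= \frac{k-2}{2\sqrt{(k-2)^2+4(k-1)(n-k+1)}} . \]
Liu and Ning \cite{LiuNing} disproved this with examples having $\eps(G,S)=O(k^5/n^3)$, and proposed a modified conjecture. Chen, Li, Li, Liu and Ning \cite{ChenEtAl} then showed that $\eps(G,S)$ can be exponentially small. As far as we know, neither the order of $f(n,k)$ nor the extremal graphs have been determined.

Let $B(s,m,k)$ be the graph formed from disjoint copies of $K_{\lceil s/2\rceil,\lfloor s/2\rfloor}$ and $K_k$ by joining a vertex in the class of size $\lceil s/2\rceil$ to a vertex of $K_k$ by a path with $m$ internal vertices. We call it a \textit{bipartite kite}. Put
\[ \rho_s=\sqrt{\lfloor s^2/4\rfloor},\qquad
F(s)=\frac{(k-1)(k-2)}{4(\rho_s-k+1)^2\,\rho_s^{\,2(n-k-s)+4}}\quad (2k-1\le s<n-k). \]

\begin{theorem}\label{main}
Let $n$ be sufficiently large and let $3\le k\le (n-20)/3$. Every graph attaining $f(n,k)$ is a bipartite kite $B(s,n-k-s,k)$ with $2k-1\le s<n-k$. Moreover, uniformly in $k$,
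\[ f(n,k)=(1+o(1))\min_{2k-1\le s<n-k}F(s). \]
\end{theorem}

The minimum is easy to evaluate at both ends of the range.

\begin{corollary}\label{values}
For fixed $k\ge3$,
\[ f(n,k)=\left(\frac{(2e+o(1))\log n}{n}\right)^{2n}. \]
For large $n$ and $n/\log n\le k\le (n-20)/3$, the unique extremal graph is $B(2k-1,n-3k+1,k)$, and
\[ f(n,k)=(1+o(1))\bigl(k(k-1)\bigr)^{-(n-3k+2)}. \]
\end{corollary}

The behavior changes at $k=n/3$.

\begin{theorem}\label{dense}
There are absolute constants $c_1,c_2>0$ such that, whenever $3\le k\le n\le 3k-4$,
\[ c_1\frac{3k-n}{n}\le f(n,k)\le c_2\frac{3k-n}{n}. \]
\end{theorem}

Thus Gregory's formula is correct up to a constant factor when $k\ge(1/3+c)n$ for a fixed $c>0$, and it is wrong by a superpolynomial factor once $n-3k\to\infty$. For each large $n$, the two theorems cover all but at most eight values of $k$. In the range of Theorem~\ref{dense} we do not determine the extremal graphs.

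Our method comes from the theorem of Tait and Tobin \cite{TaitTobin}, conjectured by Cioab\u{a} and Gregory \cite{CioabaGregory}, that for large $n$ a complete graph with a pendant path maximizes the ratio of the largest and smallest entries of $x$. Their idea is to follow the eigenvector equation along a shortest path and to compare the result with a kite. This forces almost every vertex to serve either in lengthening the path or in raising the eigenvalue. In the same circle of problems, Liu, Tait and Wang \cite{LiuTaitWang} proved that double kites minimize the adjacency spectral gap for large $n$. A complete bipartite graph joined to a triangle by a path was used by Nikiforov \cite{Nikiforov} to make the sum of the largest and smallest eigenvalues small.

\section{Preliminaries}

We write $\lambda$ for the largest eigenvalue of $G$ and put
\[ \mu=\lambda-k+1,\qquad T=V(G)\setminus S,\qquad W=\sum_{uv\in E(G[T])}x_ux_v,\qquad \eps=\eps(G,S). \]
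The restriction of $x$ to a set $U$ is $x_U$. Logarithms are natural, implied constants are absolute, and $o(1)$ refers to $n\to\infty$ uniformly in all other parameters. The eigenvector equation gives
\begin{equation}\label{basic}
x_u\ge \lambda^{-\operatorname{dist}(u,v)}x_v\qquad\text{and}\qquad x_v^2\le \deg(v)/\lambda^2 .
\end{equation}

A graph of chromatic number at least $k$ has a $k$-critical subgraph, and this subgraph has minimum degree at least $k-1$. A $k$-chromatic graph with no $K_k$ has at least $k+2$ vertices. Indeed, if a $k$-chromatic graph has $k+1$ vertices, then its complement has no triangle and no two disjoint edges, so one vertex covers all of the missing edges.

The first part of the next lemma is the computation behind Cioab\u{a}'s theorem. The second adapts the usual estimate for deleting vertices (see \cite{LiWangVM}).

\begin{lemma}\label{delete}
We have $\eps=W/\lambda$. If $U\subsetneq V(G)$ and $u=\|x_U\|^2$, then
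\[ \lambda\le \rho_{n-|U|}+\frac{\lambda(u+2\eps)}{1-u}. \]
\end{lemma}
\begin{proof}
Let $X$ be the sum of $x_vx_w$ over the edges between $S$ and $T$. Then $\lambda\|x_S\|^2=X$ and $\lambda\|x_T\|^2=X+2W$. Subtracting gives $\eps=W/\lambda$.

Let $y$ be the restriction of $x$ to $G-U$. The eigenvector equation gives
\begin{equation}\label{restrict}
y^TA(G-U)y=\lambda(1-2u)+x_U^TA(G[U])x_U\ge\lambda(1-2u).
\end{equation}
The edges of $G-U$ between $S$ and $T$ form a bipartite graph, so they contribute at most $\rho_{n-|U|}(1-u)$ to the left side. The other edges contribute at most $2W=2\lambda\eps$. Rearranging gives the inequality.
\end{proof}

A \textit{tail of length $m$ at $r$} is a vertex set $U=\{w_1,\dots,w_m\}\cup Q$ with the following properties. The set $Q$ is a $k$-clique containing a vertex $w_{m+1}$. The graph $G[U]$ is the union of this clique and the path $w_1\cdots w_{m+1}$. The only edge leaving $U$ is $rw_1$. Define
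\[ \varphi_{-1}(t)=t-k+2,\qquad \varphi_0(t)=(t-k+1)(t+1),\qquad \varphi_{i+1}(t)=t\varphi_i(t)-\varphi_{i-1}(t). \]
This is the pendant path recurrence of \cite{CioabaGregory,TaitTobin}, started from a clique instead of a leaf.

\begin{lemma}\label{path}
\begin{enumerate}
\item[(a)] If $t\ge k-2/3$, then $0<\varphi_{i-1}(t)/\varphi_i(t)\le4/t$ for all $i\ge0$, and
\[ (t-4/t)^m\le\varphi_m(t)/\varphi_0(t)\le t^m. \]
\item[(b)] If $t>k-2/3$, then
\[ \frac1{t-k+1}+\frac m{t+3}\le\frac{\varphi_m'(t)}{\varphi_m(t)}\le\frac1{t-k+2/3}+\frac{m+1}{t-2}. \]
\item[(c)] In a tail of length $m$ at $r$, every vertex of $Q\setminus\{w_{m+1}\}$ has entry $x_r/\varphi_m(\lambda)$, and the entry of $w_{m+1}$ is at least as large. If $m\ge1$ and $\lambda\ge\max(10,k-2/3)$, then $\|x_U\|^2=O(x_r^2/\lambda^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\ge k-2/3$ we have $0<\varphi_{-1}/\varphi_0\le4/(t+1)$. Since $t\ge7/3$, we also have $t-4/t\ge t/4$. Part (a) follows by induction from $\varphi_{i+1}/\varphi_i=t-\varphi_{i-1}/\varphi_i$.

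The polynomial $\varphi_m$ is the characteristic polynomial of the symmetric tridiagonal matrix of order $m+2$ with diagonal $(k-2,0,\dots,0)$ and off-diagonal $(\sqrt{k-1},1,\dots,1)$. This matrix represents $A(G[U])$ on the vectors that are constant on $Q\setminus\{w_{m+1}\}$. Its largest eigenvalue is at least $k-1$, and it is less than $k-2/3$ by (a). The other $m+1$ eigenvalues are less than $2$, by interlacing with a path. They are at least $-3$, because $G[U]$ is the edge-disjoint union of a clique and a path. Summing $1/(t-\theta)$ over the roots $\theta$ gives (b).

By symmetry the vertices of $Q\setminus\{w_{m+1}\}$ have a common entry $y$. The eigenvector equation shows in turn that $w_{m+1},w_m,\dots,w_1,r$ have entries $\varphi_{-1}(\lambda)y,\varphi_0(\lambda)y,\dots,\varphi_m(\lambda)y$. Here $\varphi_{-1}(\lambda)\ge1$, as $\lambda\ge k-1$. Under the extra hypotheses, (a) gives $x_{w_i}\le(4/\lambda)^ix_r$ and $y=O(x_r/\lambda^2)$. This proves (c).
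\end{proof}

For $t>k-1$ define the decreasing function
\[ \Psi_m(t)=\frac{(k-1)(k-2)}{4(t-k+1)^2\,t^{2m+4}}, \]
so that $F(s)=\Psi_{n-k-s}(\rho_s)$. We have $\rho_s=s/2-O(1/s)$. For $s\ge2k-1$ we also have $\rho_s-k+1\ge\sqrt6-2>0.44$. Writing $m=n-k-s$, it follows that for large $s$
\begin{equation}\label{Fbounds}
2F(s)\le\rho_s^{-2m},\qquad\text{and}\qquad
\frac{F(s-1)}{F(s)}=O(s^{-2})\exp\left(\frac{(2+O(1/s))(m+2)}{s}\right)\quad\text{if }s\ge2k .
\end{equation}

\begin{lemma}\label{candidate}
Suppose that $\max(2k-1,n^{3/4})\le s<n-k$, and let $m=n-k-s$. Then
\[ f(n,k)\le\binom{k-1}2\frac{1+O(s^{-2})}{2\lceil s/2\rceil\,\rho_s\,\varphi_m(\rho_s)^2}=(1+o(1))F(s). \]
\end{lemma}
\begin{proof}
The graph $G=B(s,m,k)$ has chromatic number $k$, and it has a tail $U$ of length $m$ at a vertex $r$. Deleting $Q\setminus\{w_{m+1}\}$ leaves a connected bipartite graph. Let $S$ be its class containing $w_{m+1}$. By Lemmas~\ref{delete} and~\ref{path},
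\[ \eps=\binom{k-1}2\frac{x_r^2}{\lambda\varphi_m(\lambda)^2}. \]
We have $\rho_s<\lambda\le s$, and $x_r^2=O(1/s)$ by \eqref{basic}. Lemma~\ref{path} therefore gives $\|x_U\|^2=O(s^{-3})$ and $\eps=O(s^{-4})$. So the class of $r$ in the complete bipartite graph has weight $1/2+O(s^{-3})$. Every other vertex in this class has entry $x_r-x_{w_1}/\lambda=(1-O(s^{-2}))x_r$. Hence $x_r^2=(1+O(s^{-2}))/(2\lceil s/2\rceil)$. The inequality follows because $\varphi_m$ is increasing on $[\rho_s,\infty)$. Finally $m=o(s^2)$, so Lemma~\ref{path}(a) gives $\varphi_m(\rho_s)=(1+o(1))(\rho_s-k+1)\rho_s^{m+1}$.
\end{proof}

The proof of Theorem~\ref{main} has four steps.
\begin{enumerate}
\item We take a shortest path from a vertex of largest entry to the edges inside $T$. Comparison with a bipartite kite shows that, up to a bounded number of vertices, $G$ consists of this path, $2\lambda$ vertices at its start and $k$ vertices at its end (Lemma~\ref{rough}).
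\item We bound $\eps$ from below in terms of the last entry on the path that is not very small. The bound doubles unless the far end is a path leading to a $k$-clique (Lemma~\ref{farend}).
\item A concavity argument shows that this entry has full size, so that our estimates are asymptotically tight. It follows that $G$ is a bipartite graph with a tail (Lemmas~\ref{tight} and~\ref{tail}).
\item A finer comparison shows that the bipartite graph is complete and balanced.
\end{enumerate}

\section{Proof of Theorem~\ref{main}}

Let $n$ be large, let $3\le k\le(n-20)/3$, and suppose that $\eps=\eps(G,S)=f(n,k)$.

\begin{lemma}\label{size}
We have $\eps\le n^{-40}$, $\lambda\ge n/(30\log n)$ and $\mu>0$.
\end{lemma}
\begin{proof}
Let $s_0=\max(2k-1,\lceil n/\log n\rceil)$ and $m_0=n-k-s_0$. Then $m_0\ge21$, so Lemma~\ref{candidate} and \eqref{Fbounds} give
\[ \eps\le\left(\frac n{3\log n}\right)^{-2m_0}\le n^{-40}. \]
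If $s_0=2k-1$, then $\lambda\ge k-1\ge n/(3\log n)$. Otherwise $m_0\ge n-2n/\log n$. The largest entry of $x$ is at least $n^{-1/2}$ and $T$ contains an edge, so \eqref{basic} gives $\eps\ge\lambda^{-2n}/n$. Comparing the two bounds, $\lambda\ge(e^{-2}-o(1))n/(3\log n)$.

Finally, $G$ has a subgraph of minimum degree at least $k-1$. So $\lambda>k-1$ unless $G$ is regular. A regular graph has $\eps\ge n^{-2}$, which is too large.
\end{proof}

Let $z_0$ be a vertex of largest entry, and let $V_i$ be the set of vertices at distance $i$ from $z_0$. Let $Z$ be the set of endpoints of the edges of $G[T]$. Since $\chi(G[T])\ge k-1$, we have $|Z|\ge k-1$. Let $z_0z_1\cdots z_\ell$ be a shortest path from $z_0$ to $Z$. Every $v\in Z$ satisfies $W\ge x_v^2/\lambda$, so
\begin{equation}\label{Zsmall}
x_v\le n^{-19}\quad(v\in Z),\qquad \eps\ge\lambda^{-2\ell-2}/n,\qquad \ell\ge19 .
\end{equation}
Put $V_{\le2}=V_0\cup V_1\cup V_2$. Let $R$ be the set of vertices outside $V_{\le2}\cup\{z_3,\dots,z_{\ell-1}\}\cup Z$.

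\begin{lemma}\label{rough}
We have $|V_{\le2}|\ge2\lambda$ and
\[ (|V_{\le2}|-2\lambda)+(|Z|-k+1)+|R|\le8. \]
\end{lemma}
\begin{proof}
No vertex of $V_{\le2}$ lies in $Z$, so $V_1$ is independent. Applying the eigenvector equation twice at $z_0$ gives $\lambda^2\le|V_1|(1+|V_2|)$. Hence $|V_{\le2}|\ge2\lambda$. We also have
\begin{equation}\label{count}
n=|V_{\le2}|+(\ell-3)+|Z|+|R|.
\end{equation}
Let $s_1=2\lceil\lambda\rceil\ge2k$. By \eqref{count}, $n-k-s_1\ge\ell-6\ge1$. So Lemma~\ref{candidate} and \eqref{Fbounds} give $\eps\le\lambda^{-2(n-k-s_1)}$. Since $n\le\lambda^2$, comparison with \eqref{Zsmall} gives $n-k-s_1\le\ell+2$. Thus $n-\ell\le2\lambda+k+4$, and we substitute this in \eqref{count}.
\end{proof}

We rescale the entries by setting $b_v=2\lambda x_v^2$. In a regular complete bipartite graph every $b_v$ would equal $1$. By Lemma~\ref{rough} and \eqref{basic}, $b_v\le b_{z_0}\le5$ for all $v$.

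A vertex at distance at least $4$ from $z_0$ has at most $11$ neighbors outside $Z$, namely at most three on the path and at most eight in $R$. Using \eqref{Zsmall} and the eigenvector equation, we get $b_v=O(\lambda^{-2})$ at distance at least $4$. Repeating the argument gives $b_v=O(\lambda^{-4})$ at distance at least $5$.

Let $j$ be the largest index with $b_{z_j}\ge\lambda^{-3/2}$. It exists because $b_{z_0}\ge2\lambda/n$, and we have just seen that $j\le3$. Since $|R|\le8$, there is an index $c$ with $5\le c\le13$ and $V_c=\{z_c\}$. Define
\[ r=z_j,\qquad b=b_r,\qquad U=\{z_{j+1},\dots,z_{c-1}\}\cup\bigcup_{i\ge c}V_i,\qquad C=V(G)\setminus U, \]
and put $s=|C|$ and $m=|U|-k=n-k-s$. Then
\[ Z\subseteq U,\qquad s=2\lambda+O(1),\qquad m\ge\ell-j-2\ge14,\qquad \sum_{v\in U}b_v=O(\lambda^{-3/2}). \]
We apply Lemma~\ref{delete} to $U$ and to $U\cup\{v\}$. For a suitable absolute constant $c_0$, with $\eta=c_0\lambda^{-3/2}$ and $\alpha=1/2+c_0/\lambda$, this gives
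\begin{align}
\lambda&\le\rho_s+\eta,\label{up1}\\
\lambda&\le\rho_{s-1}+\alpha b_v+\eta\qquad\text{for every }v\in C.\label{up2}
\end{align}

The graph $D=G[U]$ is connected. It has chromatic number $k$, because $z_c$ is a cut vertex of $G$ and $V_0\cup\dots\cup V_c$ induces a bipartite graph. We say that $D$ \textit{is a kite} if it consists of a $k$-clique, a path on $m$ further vertices starting at $z_{j+1}$, and one edge from the other end of this path to the clique.

\begin{lemma}\label{farend}
We have $\eps\ge(1-o(1))\,b\,\Psi_m(\lambda)$. If $D$ is not a kite, then $\eps\ge2b\,\Psi_m(\lambda)$.
\end{lemma}
\begin{proof}
Since $\eps=W/\lambda$, we must compare $W$ with
\[ W_0=\lambda b\,\Psi_m(\lambda)=\binom{k-1}2\frac{x_r^2}{\mu^2\lambda^{2m+2}}. \]

\noindent\textbf{Case 1: $D$ contains a $k$-clique $Q$.} Take a shortest path in $D$ from $z_{j+1}$ to $Q$. Suppose that it has $m'$ vertices outside $Q$, so $1\le m'\le m$. Let $w$ be the last of these, and let $d\ge1$ be its number of neighbors in $Q$. Put $Y=\sum_{v\in Q}x_v$. Summing the eigenvector equation over $Q$ gives $\mu Y\ge dx_w$. Each $v\in Q$ satisfies $(\lambda+1)x_v\ge Y$. At least $k-1$ vertices of $Q$ lie in $T$, so
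\begin{equation}\label{clique}
W\ge\binom{k-1}2\frac{d^2x_w^2}{\mu^2(\lambda+1)^2}.
\end{equation}
As $x_w\ge\lambda^{-m'}x_r$, we get $W\ge(1-o(1))d^2\lambda^{2(m-m')}W_0$. If $m'=m$ and $d=1$, then $D$ is a kite. This proves both claims in this case.

\medskip
\noindent\textbf{Case 2: $D$ has no $k$-clique and $k\le\lambda/3$.} Let $H$ be a $(k-1)$-critical subgraph of $G[T]$. A shortest path in $D$ from $z_{j+1}$ to $H$ has at most $m+1$ vertices outside $H$. Suppose that it has exactly $m+1$. Then $H=K_{k-1}$, the rest of $D$ is an induced path, and only the last vertex of this path has neighbors in $H$. That vertex misses some vertex of $H$, so $D$ is $(k-1)$-colorable, a contradiction.

Hence some $v\in V(H)$ has $x_v\ge\lambda^{-m-1}x_r$. It has at least $k-2$ neighbors in $H$, and $\mu\ge2\lambda/3$. Therefore
\[ W\ge\frac{(k-2)x_v^2}{\lambda}\ge\frac{2\mu^2}{(k-1)\lambda}W_0\ge\frac83W_0 . \]

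\noindent\textbf{Case 3: $D$ has no $k$-clique and $k>\lambda/3$.} Let $H$ be a $k$-critical subgraph of $D$. The vertices $z_i\in U$ with $i\le\ell-2$ have degree at most $10$ in $D$, so $V(H)\subseteq Z\cup R\cup\{z_{\ell-1}\}$. By Lemma~\ref{rough},
\[ k+2\le|V(H)|\le k+8. \]
A shortest path in $D$ from $z_{j+1}$ to $H$ has at most $m-2$ vertices outside $H$. Summing the eigenvector equation over $H$, we find that $Y=\sum_{v\in V(H)}x_v$ satisfies $\mu Y\ge\lambda^{2-m}x_r$.

Each vertex of $H$ is nonadjacent to at most eight others in $H$, so $|S\cap V(H)|\le9$. Choose $v\in V(H)$ with $x_v\ge Y/(k+8)$. It has at least $k-10$ neighbors in $T\cap V(H)$. These have entries at least $x_v/\lambda$, and they span at least $(k-10)(k-19)/2$ edges. Since $k-1<\lambda$, we obtain
\[ W\ge(1-o(1))\frac{Y^2}{2\lambda^2}\ge(1-o(1))\lambda^2W_0. \qedhere \]
\end{proof}

A small value of $b$ lowers the first factor in Lemma~\ref{farend}. By \eqref{up2} it also lowers $\lambda$, which raises the second factor. The next lemma shows that an intermediate value of $b$ is never optimal.

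In its proof we use that $m/\lambda=O(\log n)$. As a consequence, if $t=\lambda+O(1)$ and $t-k+1\ge1/3$, then changing $t$ by $O(1/\lambda)$ changes $\Psi_m(t)$ by a factor $1+o(1)$.

\begin{lemma}\label{tight}
We have $s\ge2k-1$, and $D$ is a kite. Moreover $b=1+o(1)$, and both $\eps$ and $\Psi_m(\lambda)$ equal $(1+o(1))F(s)$.
\end{lemma}
\begin{proof}
Suppose that $s\le2k-2$. Since $\lambda>k-1$, inequality \eqref{up1} forces $s=2k-2$ and $\mu\le\eta$. Inequality \eqref{up2} with $v=r$ then gives $b\ge1-o(1)$. We have $F(2k-1)=\Psi_{m-1}(\rho_{2k-1})$ and $\lambda<\rho_{2k-1}$, so Lemma~\ref{farend} gives
\[ \frac{\eps}{F(2k-1)}=\Omega\left(\frac1{\eta^2\lambda^2}\right)=\Omega(\lambda). \]
This contradicts Lemma~\ref{candidate}. Hence $s\ge2k-1$.

For $\beta>0$ put
\[ h(\beta)=\beta\,\Psi_m(\rho_{s-1}+\alpha\beta+\eta). \]
Lemma~\ref{farend} and \eqref{up2} give $\eps\ge(1-o(1))h(b)$. For $p,p'>0$ the function $y\mapsto\log(p+p'e^y)$ is convex. As $\rho_{s-1}\ge k-1$, it follows that $\log h(\beta)$ is a concave function of $\log\beta$.

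We estimate $h$ at $1$ and at $\beta_0=\lambda^{-3/2}$. Since $\rho_{s-1}+\alpha+\eta=\rho_s+O(1/\lambda)$, we have $h(1)=(1+o(1))F(s)$. If $s\ge2k$, then
\[ h(\beta_0)=(1+o(1))\lambda^{-3/2}\Psi_m(\rho_{s-1})=(1+o(1))\lambda^{1/2}F(s-1). \]
If $s=2k-1$, then $\rho_{s-1}=k-1$ and $h(\beta_0)=\Omega(\lambda^{3/2})F(s)$. By Lemma~\ref{candidate}, the inequality
\[ h(\beta)\ge(1-o(1))\beta^{-1/3}\eps \]
therefore holds at $\beta_0$ and at $1$. By concavity it holds on all of $[\beta_0,1]$. Since $b\ge\beta_0$, we conclude that $b\ge1-o(1)$.

By \eqref{up1} and Lemma~\ref{candidate},
\[ \Psi_m(\lambda)\ge(1-o(1))F(s)\ge(1-o(1))\eps. \]
Together with $b\ge1-o(1)$ and Lemma~\ref{farend}, this gives all of the remaining claims.
\end{proof}

\begin{lemma}\label{tail}
The number $\Lambda=2/(\rho_s-k+1)+2m/\rho_s$ is at least $4$. We have $\lambda=\rho_s+o(1)$, and $b_v\ge1-o(1)$ for all $v\in C$. The set $U$ is a tail of length $m$ at $r$.
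\end{lemma}
\begin{proof}
If $s=2k-1$, then $\rho_s-k+1<1/2$. If $s\ge2k$, then $F(s-1)\ge(1-o(1))F(s)$ by Lemmas~\ref{candidate} and~\ref{tight}, and \eqref{Fbounds} shows that $m/s\to\infty$. In both cases $\Lambda\ge4$.

If $\lambda<\rho_s$, then
\[ \Lambda(\rho_s-\lambda)\le\log\frac{\Psi_m(\lambda)}{\Psi_m(\rho_s)}=o(1). \]
With \eqref{up1} this gives $\lambda=\rho_s+o(1)$. Now \eqref{up2} gives $b_v\ge1-o(1)$ on $C$.

Since $D$ is a kite, it remains to show that $rz_{j+1}$ is the only edge between $C$ and $U$. Any other such edge has the form $vz_i$ with $v\in C$ and $j<i\le c$. As $x_v\ge(1-o(1))x_r$, it would give $x_{z_i}\ge(2-o(1))\lambda^{j-i}x_r$. The last vertex $w=z_{j+m}$ before the clique would then have $x_w\ge(2-o(1))\lambda^{-m}x_r$. By \eqref{clique} we would get $\eps\ge(4-o(1))b\,\Psi_m(\lambda)$, contrary to Lemma~\ref{tight}.
\end{proof}

We can now identify $G$.

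\begin{proof}[Proof of Theorem~\ref{main}]
The graph $G[C]$ is bipartite, with classes $C\cap S$ and $C\cap T$. Let $a=\lceil s/2\rceil+i$ be the size of the class containing $r$, and let $a'=s-a$. Let $q$ be the number of nonadjacent pairs with one vertex in each class. We must show that $i=q=0$. The number $\Delta=\rho_s^2-aa'$ equals $i^2$ if $s$ is even and $i(i+1)$ if $s$ is odd.

\medskip
\noindent\textbf{The eigenvalue.} Lemmas~\ref{tail} and~\ref{path}(c) give $\|x_U\|^2=O(\lambda^{-3})$. We use $x_C$ as a test vector for $K_{a,a'}$. Each of the $q$ missing edges contributes at least $(1-o(1))/\lambda$, so \eqref{restrict} gives
\[ \sqrt{aa'}\ge\lambda+(1-o(1))q/\lambda-O(\lambda^{-2}). \]
Since $\rho_s-\sqrt{aa'}\ge\Delta/(2\rho_s)$, we get
\begin{equation}\label{drop}
\rho_s-\lambda\ge(1-o(1))\frac{\Delta/2+q}{\lambda}-O(\lambda^{-2}).
\end{equation}
The left side is $o(1)$. Hence $q,\Delta=o(\lambda)$, and $a,a'=(1+o(1))\lambda$.

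Put $g(t)=\log(t\varphi_m(t)^2)$. For $t$ between $\lambda$ and $\rho_s$, Lemmas~\ref{path}(b) and~\ref{tail} give $g'(t)\ge(1-o(1))\Lambda\ge4-o(1)$ and $g'(t)=O(\log n)$. So \eqref{drop} implies
\begin{equation}\label{gain}
\lambda\bigl(g(\rho_s)-g(\lambda)\bigr)\ge(2-o(1))\Delta+(4-o(1))q-o(1).
\end{equation}

\noindent\textbf{The entry at $r$.} The neighbors of a vertex $v\in C$ lie all in $S$ or all in $T$. By Cauchy--Schwarz, $\lambda^2x_v^2\le\deg(v)(1/2+\eps)$. Together with Lemma~\ref{tail}, this shows that $b_v=1+o(1)$ throughout $C$.

The class of $r$ has weight $1/2+O(\lambda^{-3})$, so it contains a vertex $v$ with $x_v^2\ge(1-O(\lambda^{-3}))/(2a)$. At most $q$ neighbors of $v$ are not neighbors of $r$, and they all lie in $C$. Hence $\lambda(x_v-x_r)\le(1+o(1))qx_v$. Using $\log(a/\lceil s/2\rceil)\le i/\lceil s/2\rceil$, we obtain
\begin{equation}\label{loss}
\lambda\log\bigl(2\lceil s/2\rceil x_r^2\bigr)\ge-(1+o(1))i-(2+o(1))q-o(1).
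\end{equation}

\noindent\textbf{The comparison.} At least $k-1$ vertices of the clique lie in $T$. So Lemmas~\ref{path}(c) and~\ref{candidate} give
\[ \binom{k-1}2x_r^2\,e^{-g(\lambda)}\le\eps\le\binom{k-1}2\frac{1+O(\lambda^{-2})}{2\lceil s/2\rceil}\,e^{-g(\rho_s)}. \]
Taking logarithms and applying \eqref{gain} and \eqref{loss}, we find
\[ (2-o(1))\Delta-(1+o(1))i+(2-o(1))q\le o(1). \]
Here $i$ and $q\ge0$ are integers, and $\Delta\ge\max(i,0)$. This forces $i=q=0$, so $G=B(s,m,k)$.

By Lemma~\ref{tight}, $f(n,k)=(1+o(1))F(s)$. By Lemma~\ref{candidate}, $f(n,k)\le(1+o(1))F(s')$ for every admissible $s'\ge n^{3/4}$. If $2k-1\le s'<n^{3/4}$, then $F(s')\ge n^{-3n/2-O(1)}$, while the proof of Lemma~\ref{size} gives $f(n,k)\le n^{-(2-o(1))n}$. This proves the asymptotic formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{values}]
Let $k$ be fixed. As above we may assume $s\ge n^{3/4}$, and then $-\log F(s)=2(n-s)\log(s/2)+o(n)$. The concave function $(n-s)\log(s/2)$ is largest at $s=(1+o(1))n/\log n$. Its value there is $n(\log n-\log\log n-\log2-1+o(1))$, which gives the first formula.

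If $k\ge n/\log n$, then \eqref{Fbounds} gives $F(s-1)/F(s)\le n^{-1+o(1)}$ for every admissible $s\ge2k$. By Lemmas~\ref{candidate} and~\ref{tight}, an extremal graph has $s=2k-1$. The second formula follows from $\rho_{2k-1}^2=k(k-1)$ and $\rho_{2k-1}-k+1=1/2-o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{dense}}

Put $\tau=3k-n$, so that $4\le\tau\le2n$. In this range a bipartite graph on $n-k$ vertices has largest eigenvalue less than $k-1$. The difference must be made up by edges inside $T$.

\begin{lemma}
We have $f(n,k)=O(\tau/n)$.
\end{lemma}
\begin{proof}
Since $f(n,k)\le1/2$, we may assume $\tau\le n/20$. Then $s=n-k$ satisfies $s\ge13\tau\ge52$. Start with $K_{\lceil s/2\rceil,\lfloor s/2\rfloor}$. Inside the class of size $\lceil s/2\rceil$, add a bipartite graph with
\[ q=\lceil ks/2\rceil-\lfloor s^2/4\rfloor\le s\tau/4+1 \]
edges. There is room for this because $s\tau/4+1\le s^2/16-1/4$. The resulting graph is $3$-colorable and has average degree at least $k$. Join a vertex $r$ of the same class to a vertex $p$ of a new $K_k$. Let $S$ consist of $p$ and the other class.

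The graph has chromatic number $k$, and $\lambda\ge k>n/3$. So $x_v^2\le9/n$ for all $v$, by \eqref{basic}. By Lemma~\ref{path}(c), the clique vertices other than $p$ have entry $x_r/\varphi_0(\lambda)\le x_r/k$. Hence $W\le9(q+1)/n=O(\tau)$ and $\eps=O(\tau/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
It remains to prove the lower bound. We may assume that $\eps$ is smaller than a suitable absolute constant. Let $H$ be a $(k-1)$-critical subgraph of $G[T]$. Put
\[ U=V(H),\qquad Y=\sum_{v\in U}x_v,\qquad \nu=\lambda-k+2\ge1 . \]
Note that $n/9<k-2<\lambda<n$. For $v\in U$, let $\sigma_v$, $y_v$ and $y'_v$ be the sums of the entries over the neighbors of $v$ in $S$, in $H$ and in $T$, respectively. Then
\[ \lambda x_v=\sigma_v+y'_v,\qquad y_v\le y'_v,\qquad \sigma_v\le\sqrt n,\qquad \sum_{v\in U}x_vy'_v\le2W,\qquad \sum_{v\in U}y_v\ge(k-2)Y. \]
By Cauchy--Schwarz,
\[ 2\lambda\eps=2W\ge\sum_{v\in U}x_vy_v\ge\frac1\lambda\sum_{v\in U}y_v^2\ge\frac{(k-2)^2Y^2}{\lambda n}, \]
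so $Y=O(\sqrt{n\eps})$. Summing the eigenvector equation over $U$ gives $\sum_{v\in U}\sigma_v\le\nu Y$. Also
\[ \lambda^2x_v^2=\sigma_v^2+(2\sigma_v+y'_v)y'_v\le\sqrt n\,\sigma_v+2\lambda x_vy'_v . \]
Summing over $U$ and dividing by $\lambda$, we obtain
\[ \lambda\|x_U\|^2\le\frac{\sqrt n\,\nu Y}{\lambda}+4W=O(\nu\sqrt\eps+n\eps). \]
In particular $\|x_U\|^2\le1/2$. Since $|U|\ge k-1$, Lemma~\ref{delete} now gives
\[ \nu+\frac{\tau-5}2=\lambda-\frac{n-k+1}2\le O(\nu\sqrt\eps+n\eps). \]
As $\eps$ is small, the term $O(\nu\sqrt\eps)$ is at most $\nu/4$. What remains on the left is at least $(2\tau-7)/4\ge\tau/16$. Hence $\tau=O(n\eps)$.
\end{proof}

\end{document}
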